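\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,hyperref}

\newcommand{\bE}{\mathbf{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Hh}{\mathrm{H}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\Oscr}{\mathcal{O}}
\newcommand{\Escr}{\mathcal{E}}
\newcommand{\Gscr}{\mathcal{G}}
\newcommand{\Kscr}{\mathcal{K}}
\newcommand{\Tscr}{\mathcal{T}}
\newcommand{\DAlg}{\mathrm{DAlg}}
\newcommand{\LSym}{\mathrm{LSym}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\fib}{\mathrm{fib}}
\newcommand{\cofib}{\mathrm{cofib}}
\newcommand{\Tot}{\mathrm{Tot}}
\newcommand{\mfrak}{\mathfrak{m}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
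\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{$\bE_\infty$-descendability in all characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove that faithfully flat maps out of Noetherian rings of finite Krull dimension are $\bE_\infty$-descendable in every characteristic, and we find the optimal stage of the $\Tot$-tower at which a retraction exists. We deduce $\bE_\infty$-descendability of $h$-covers, and of all descendable algebras over finite-dimensional excellent rings. We also construct a descendable faithfully flat map of Boolean rings which is not $\bE_\infty$-descendable.
\end{abstract}

\section{Introduction}

Fix a map $R\to S$ of commutative rings and write $S^\bullet$ for its \v{C}ech complex, formed with derived tensor products. The map is descendable in the sense of Mathew~\cite{mathew-galois} when $R\to\Tot^n(S^\bullet)$ has an $R$-linear retraction for some $n$. Following Antieau and Stefanich~\cite{AS}, it is $\bE_\infty$-descendable when, for some $n$, there is a retraction of $\bE_\infty$-rings. It is $\DAlg$-descendable when there is even a retraction of derived commutative rings.

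Suppose that $R$ is Noetherian of finite Krull dimension $d$ and that $S$ is faithfully flat. Then a linear retraction exists for $n=d$, by an observation of Iyengar recorded in~\cite[Thm.~3.13]{mathew-examples}. The main theorem of~\cite{AS} provides an $\bE_\infty$-retraction for $n=\max(1,d)$ when $R$ contains $\bQ$. In characteristic $p$, that paper treats the Frobenius of a smooth algebra and certain maps of $p$-Boolean rings, and it leaves open already the case of finite type $\bF_p$-algebras. We remove the hypothesis on the characteristic.

\begin{theorem}[Theorem~\ref{thm:flat}]\label{intro:flat}
Let $R\to S$ be a faithfully flat map of commutative rings. Then $R\to\Tot^n(S^\bullet)$ has a retraction of derived commutative rings in each of the following cases:
\begin{enumerate}
\item[{\em (i)}] $R$ is Noetherian of finite Krull dimension $d$, and $n=d+1$;
\item[{\em (ii)}] $R$ has cardinality at most $\aleph_m$, or $S$ has a presentation over $R$ with at most $\aleph_m$ generators and relations, and $n=m+2$;
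\item[{\em (iii)}] $S/R$ is a projective $R$-module, and $n=1$.
\end{enumerate}
In these cases $R\to S$ is $\DAlg$-descendable, and hence $\bE_\infty$-descendable.
\end{theorem}

In particular every fppf map of rings is $\DAlg$-descendable, and so is $\bF_p[x]\to\bF_p[x^{1/p^\infty}]$. This answers problems (d) and (e) of~\cite[Sec.~1]{AS}.

For $d\geq1$, the bound in (i) is one more than the bound for linear retractions, and one more than the bound of~\cite{AS} over $\bQ$. The extra step is necessary.

\begin{theorem}[Theorem~\ref{thm:sharp}]\label{intro:sharp}
For every prime $p$ and every $d\geq0$, there are a field $k$ of characteristic $p$ and a faithfully flat algebra $S$ over $R=k[x_1,\dots,x_d]$ such that $R\to\Tot^d(S^\bullet)$ has no $\bE_\infty$-retraction. None of the three bounds in Theorem~\ref{intro:flat} can be lowered.
\end{theorem}

We next drop flatness. Bhatt and Scholze showed that $h$-covers of Noetherian schemes are descendable~\cite[Prop.~11.25]{BS-witt}. Whether they are $\bE_\infty$-descendable is left open in~\cite[Sec.~7]{AS}, which treats some integral extensions in dimension at most two.

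\begin{theorem}[Theorems~\ref{thm:h} and~\ref{thm:v}]\label{intro:covers}
Every $h$-cover of Noetherian rings is $\DAlg$-descendable. If $R$ is a Noetherian ring which is either local or quasi-excellent of finite Krull dimension, then every descendable map from $R$ to a commutative ring is $\DAlg$-descendable.
\end{theorem}

These results suggest that the finiteness hypotheses of Theorem~\ref{intro:flat} might be replaced by descendability itself; compare problem (a) of~\cite[Sec.~1]{AS}. This fails at the first cardinality that the theorem does not reach.

\begin{theorem}[Theorem~\ref{thm:boolean}]\label{intro:boolean}
For every prime $p$, there is a faithfully flat map of $p$-Boolean rings of cardinality $\aleph_\omega$ which is descendable but not $\bE_\infty$-descendable.
\end{theorem}

We do not decide whether quasi-excellence can be omitted from Theorem~\ref{intro:covers}.

\medskip
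The positive results all come from one statement, which puts no condition on the base ring.

\begin{theorem}[Theorem~\ref{thm:retraction}]
Let $R$ be a commutative ring and $T$ a derived commutative $R$-algebra. If the cofiber of $R\to T$ is represented by a bounded complex of projective modules in strictly negative homological degrees, then $R\to T$ has a retraction of derived commutative rings.
\end{theorem}

The argument of~\cite{AS} maps $T$ to larger algebras in which its negative homotopy groups die. It uses that higher symmetric powers of a class of negative degree lie in strictly lower degrees, and Frobenius makes this false in characteristic $p$. We instead build $T$ itself from cells, by degenerating it to a trivial square-zero extension. This is in the spirit of the filtered models of Halperin and Stasheff~\cite{HS}. The cells are given by the cotangent complex of the square-zero extension, whose dual underlies the free partition Lie algebras of Brantner and Mathew~\cite{BM}. We need only a bound on their degrees, uniform in the weight. It comes from the fact that group schemes of finite type over a field are local complete intersections. Over a perfect field, related existence results for points follow from work of To\"en~\cite{toen}, as explained in~\cite[Sec.~1]{AS}.

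The passage from flat covers to $h$-covers follows the d\'evissage of~\cite{BS-witt}. Our two examples use large cardinalities to produce nonzero cohomology classes, as do the non-descendable faithfully flat maps of Aoki~\cite{aoki} and Zelich~\cite{zelich}. The first uses a combinatorial lemma of Aoki. The second transports the map of cochain algebras in problem (c) of~\cite[Sec.~1]{AS} to discrete rings, and the obstruction comes from the Sullivan conjecture.

\paragraph{Outline.}
Section~\ref{sec:recollections} collects formal properties of descendability. We prove the retraction theorem in Section~\ref{sec:retractions} and apply it to flat maps in Section~\ref{sec:flat}. Section~\ref{sec:sharp} gives the lower bound, Section~\ref{sec:covers} treats non-flat covers, and Section~\ref{sec:boolean} contains the Boolean example.

\section{Recollections on descendability}\label{sec:recollections}

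Commutative rings are discrete, and derived commutative rings are those of~\cite[Sec.~4]{raksit}. Limits and sifted colimits of derived commutative rings are computed on underlying modules, and pushouts are relative tensor products. Tensor products, limits and $\Hom$ are derived. We use homological indexing, put $\Hh^i=\pi_{-i}$, and write $T/R$ for the cofiber of the unit of an $R$-algebra $T$. For any map $R\to S$ we have
\begin{equation}\label{eq:tot}
\Tot^n(S^\bullet)\simeq\lim_{\emptyset\neq U\subseteq\{0,\dots,n\}}S^{\otimes_RU},
\qquad
\Tot^n(S^\bullet)/R\simeq(S/R)^{\otimes_R(n+1)}[-n];
\end{equation}
see~\cite[Prop.~2.14]{MNN}.

By~\cite[Prop.~2.3]{AS}, a map is $\DAlg$-descendable if and only if $\{R\}\to\{\Tot^n(S^\bullet)\}_n$ is an equivalence of pro-objects in derived commutative rings. Such maps are stable under composition and base change, and if $g\circ f$ is one, then so is $f$. Square-zero extensions are examples. See~\cite[Lem.~2.4, Lem.~2.7, Ex.~2.12]{AS}. We will use these facts in the following form.

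\begin{definition}
Let $S$ and $A$ be derived commutative $R$-algebras. Say that $S$ \emph{covers} $A$ if $A\to A\otimes_RS$ is $\DAlg$-descendable.
\end{definition}

\begin{lemma}\label{lem:covers}
Let $S$ be a derived commutative $R$-algebra.
\begin{enumerate}
\item[{\em (a)}] If there is an $R$-algebra map $S\to A$, then $S$ covers $A$.
\item[{\em (b)}] If $S$ covers $A$, then it covers every $A$-algebra.
\item[{\em (c)}] The algebras covered by $S$ are closed under finite limits.
\item[{\em (d)}] If $A\to A'$ is $\DAlg$-descendable and $S$ covers $A'$, then $S$ covers $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), the map $A\to A\otimes_RS$ has a retraction. Part (b) is base change. For (c), note that $S$ covers $A$ exactly when $\{A\}\to\{A\otimes_R\Tot^n(S^\bullet)\}_n$ is a pro-equivalence, and both sides preserve finite limits in $A$. In (d), the composite $A\to A'\to A'\otimes_RS$ is $\DAlg$-descendable and factors through $A\otimes_RS$.
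\end{proof}

\section{Cells and retractions}\label{sec:retractions}

Fix a commutative ring $R$. In this section an algebra is a derived commutative $R$-algebra. We also use graded algebras, as in~\cite[Sec.~4.3]{raksit}. We call the grading the weight, and write $M(w)$ for a module $M$ placed in weight $w$. The free graded algebra on $M(w)$ is $\LSym(M(w))=\bigoplus_i\LSym^i(M)(iw)$.

For an augmented algebra $A$ with augmentation ideal $A^+$, let $\cot(A)=\mathrm{L}_{A/R}\otimes_AR$. The functor $\cot$ is left adjoint to the trivial square-zero extension functor $M\mapsto R\oplus M$, and $\cot(\LSym(M))\simeq M$. Applying it to the monadic resolution of $A$ gives
\begin{equation}\label{eq:bar}
\cot(A)\simeq\bigl|(\LSym^+)^{\circ\bullet}(A^+)\bigr|,\qquad\LSym^+=\textstyle\bigoplus_{i\geq1}\LSym^i.
\end{equation}
The same holds for graded algebras, compatibly with forgetting the grading.

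\begin{definition}
For $M\in\D(R)$ and $w\geq1$, let $L_w(M)$ be the weight $w$ part of $\cot(R\oplus M(1))$, and let $D_w(M)=\Hom_R(L_w(M),R)$.
\end{definition}

\begin{lemma}\label{lem:excisive}
The functor $L_w$ satisfies $L_w(0)=0$, preserves sifted colimits, and commutes with base change in $R$. It is $w$-excisive: it takes strongly cocartesian $(w+1)$-cubes to cartesian cubes.
\end{lemma}

\begin{proof}
The first three assertions follow from~\eqref{eq:bar}. For modules $F_j$, the weight $w$ part of $\LSym(\bigoplus_{j\geq1}F_j(j))$ is the sum of the modules $\bigotimes_j\LSym^{i_j}(F_j)$ with $\sum_j ji_j=w$. Since $\LSym^i$ has degree at most $i$ in the sense of Eilenberg and Mac Lane, induction on $s$ shows that the weight $w$ part of $(\LSym^+)^{\circ s}(M(1))$ has degree at most $w$ as a functor of $M$. Cross effects commute with colimits of functors, so $L_w$ has degree at most $w$. A functor of stable $\infty$-categories which has degree at most $w$ and preserves finite geometric realizations is $w$-excisive~\cite[Prop.~2.15]{BGMN}.
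\end{proof}

\begin{proposition}[Cell structure]\label{prop:cells}
Let $T$ be an algebra and put $M=T/R$. Then $T$ is the colimit of a sequence of algebras $R=B_0\to B_1\to\cdots$ with pushout squares
\[
\begin{tikzcd}
\LSym(L_w(M)[-1])\arrow{r}\arrow{d}&R\arrow{d}\\
B_{w-1}\arrow{r}&B_w,
\end{tikzcd}
\]
in which the top map is the augmentation. Consequently, if $\pi_{-1}D_w(M)=0$ for all $w\geq1$, then $R\to T$ has a retraction.
\end{proposition}

\begin{proof}
We begin with a general construction. Let $A_0\to A$ be a map of nonnegatively graded algebras, both equal to $R$ in weight $0$. Suppose that it has been factored through a nonnegatively graded algebra $A_{w-1}$ such that $A_{w-1}\to A$ is an equivalence in weights less than $w$. Let $N_w$ be the fiber of this map in weight $w$, let $P=\LSym(N_w(w))$, and put $A_w=A_{w-1}\otimes_PR$. The canonical nullhomotopy of $N_w(w)\to A$ gives a map $A_w\to A$.

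The map of $P$-modules $\cofib(P\otimes_RN_w(w)\to P)\to R$ is an equivalence in weights less than $2w$. The same is therefore true of its base change
\[
\cofib(A_{w-1}\otimes_RN_w(w)\to A_{w-1})\longrightarrow A_w.
\]
It follows that $A_w\to A$ is an equivalence in weights at most $w$. Continuing, we obtain $A\simeq\operatorname{colim}_wA_w$.

Now let $t$ be a polynomial variable of weight $1$, and form the graded $R[t]$-algebra
\[
\Tscr=T[t]\times_TR=R\oplus Tt\oplus Tt^2\oplus\cdots,
\]
where $T[t]\to T$ sends $t$ to $0$. The specialization of $\Tscr$ at $t=1$ is the algebra $T$, since its underlying module is the telescope of $R\to T\to T\to\cdots$. The specialization $\overline\Tscr$ at $t=0$ is $R$ in weight $0$, is $M$ in weight $1$, and vanishes in all other weights.

We claim that $\overline\Tscr\simeq R\oplus M(1)$ as graded algebras. By the general construction, $\overline\Tscr$ is obtained from $\LSym(M(1))$ by attaching cells of weight at least $2$. The projection $\LSym(M(1))\to R\oplus M(1)$ extends over these cells, because its target vanishes in those weights. The extension is an equivalence in each weight.

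Apply the general construction to $A_0=R[t]\to\Tscr$. Let $\overline A_w$ and $B_w$ be the specializations of $A_w$ at $t=0$ and $t=1$. Specialization preserves the cell attachments. The graded algebras $\overline A_w$ are augmented by projection to weight $0$, we have $\overline A_0=R$, and there are cofiber sequences
\[
N_w(w)\to\cot(\overline A_{w-1})\to\cot(\overline A_w).
\]
By induction, $\cot(\overline A_w)\simeq\bigoplus_{j\leq w}N_j[1](j)$. Passing to the colimit gives $N_w[1]\simeq L_w(M)$. So the $B_w$ form the required sequence.

Finally, an algebra map $B_{w-1}\to R$ extends over $B_w$ as soon as the composite $L_w(M)[-1]\to B_{w-1}\to R$ is nullhomotopic. This composite is an element of $\pi_{-1}D_w(M)$.
\end{proof}

We now bound the degrees of the cells.

\begin{lemma}\label{lem:hopf}
Let $R=\bZ$ and let $V$ be a finitely generated free abelian group. For every $w\geq1$, the module $L_w(V[-1])$ is represented by a complex of finitely generated free abelian groups in degrees $0$ and $-1$.
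\end{lemma}

\begin{proof}
Put $A=\bZ\oplus V[-1](1)$ and $H=\bZ\otimes_A\bZ$. Then $H$ is the suspension of $A$ in augmented algebras. So it is a cogroup object, and $\cot(H)\simeq\cot(A)[1]$. The skeletal filtration of the bar construction has graded pieces $(A^+[1])^{\otimes j}=V^{\otimes j}(j)$. Hence the weight $j$ part of $H$ is $V^{\otimes j}$, in homological degree $0$. Thus $H$ is an ordinary commutative Hopf algebra, free of finite rank in each weight.

Let $C=L_w(V[-1])[1]$ be the weight $w$ part of $\cot(H)$. By~\eqref{eq:bar}, it is the realization of a simplicial finitely generated free abelian group. So $C$ is connective and has finitely generated homotopy groups.

For each prime $p$, the Hopf algebra $H/p$ is the filtered union of its finitely generated Hopf subalgebras. A group scheme of finite type over a field is a local complete intersection~\cite[Exp.~VII$_{\mathrm B}$, 5.5.1]{SGA3}, so its cotangent complex has Tor-amplitude in $[0,1]$. It follows that $\pi_i(C\otimes\bF_p)=0$ for all $i\geq2$ and all $p$. Therefore $\pi_iC=0$ for $i\geq2$ and $\pi_1C$ is free. This says that $C$ is represented by a complex of finitely generated free groups in degrees $1$ and $0$.
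\end{proof}

Say that $M\in\D(R)$ has \emph{projective amplitude in $[a,b]$} if it is represented by a complex of projective modules, of any size, concentrated in degrees $a,\dots,b$.

\begin{proposition}\label{prop:estimate}
Let $b\geq a\geq1$ be integers. If $M$ has projective amplitude in $[-b,-a]$, then $D_w(M)\in\D(R)_{\geq a-1}$ for all $w\geq1$.
\end{proposition}

\begin{proof}
First let $a=b=1$. Passing to a retract, we may assume that $M=R^{(I)}[-1]$ for a set $I$. As $L_w$ preserves filtered colimits, $L_w(M)$ is a direct sum of cross effects indexed by the finite subsets $I'\subseteq I$. The term indexed by $I'$ is a retract of $R\otimes_\bZ L_w(\bZ^{I'}[-1])$, and so has connective dual by Lemma~\ref{lem:hopf}. Thus $D_w(M)$ is a product of connective modules, and is connective.

For the remaining cases, consider any map $M\to N$, with cofiber $M'$. For $U\subseteq\{0,\dots,w\}$, let $M_U$ be the pushout under $M$ of copies of $N$ indexed by $U$. These form a strongly cocartesian cube, and $M_U\simeq N\oplus(M')^{\oplus(|U|-1)}$ for nonempty $U$. By Lemma~\ref{lem:excisive}, we have $L_w(M)\simeq\lim_{U\neq\emptyset}L_w(M_U)$. Hence $D_w(M)$ is a finite iterated extension of the modules
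\begin{equation}\label{eq:pieces}
D_w(M_U)[|U|-1],\qquad U\neq\emptyset.
\end{equation}

Suppose that $a=1$ and $b>1$. Represent $M$ by a complex of projectives $P_{-1}\to\cdots\to P_{-b}$, and use the projection to $N=P_{-1}[-1]$. For nonempty $U$, the module $M_U$ has projective amplitude in $[-b+1,-1]$. By induction on $b$, the modules~\eqref{eq:pieces} are connective. This settles the case $a=1$.

Suppose that $a>1$, and take $N=0$. The modules~\eqref{eq:pieces} with $|U|=1$ vanish. For $|U|\geq2$, the module $M_U$ has projective amplitude in $[-b+1,-a+1]$. By induction on $a$, the corresponding module~\eqref{eq:pieces} lies in $\D(R)_{\geq(a-2)+1}$.
\end{proof}

\begin{theorem}\label{thm:retraction}
Let $T$ be a derived commutative $R$-algebra. Then $R\to T$ has a retraction of derived commutative rings if
\begin{enumerate}
\item[{\em (i)}] $T/R$ has projective amplitude in $[-b,-1]$ for some $b\geq1$, or
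\item[{\em (ii)}] $R$ has global dimension at most $d$ and $T/R\in\D(R)_{\leq-d-2}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $M=T/R$. By Proposition~\ref{prop:cells}, it is enough to show that each $D_w(M)$ is connective. In case (i) this is Proposition~\ref{prop:estimate}. In case (ii), $M$ is the sequential colimit of the truncations $\tau_{\geq-b}M$, which have projective amplitude in $[-b,-2]$. So $D_w(M)$ is the limit of a tower in $\D(R)_{\geq1}$, and the Milnor sequence shows that it is connective.
\end{proof}

\section{Faithfully flat maps}\label{sec:flat}

\begin{theorem}\label{thm:flat}
Let $R\to S$ be a faithfully flat map of commutative rings and let $n\geq1$. If $(S/R)^{\otimes_R(n+1)}$ has projective dimension at most $n-1$, then $R\to\Tot^n(S^\bullet)$ has a retraction of derived commutative rings. The hypothesis holds in each of the three cases of Theorem~\ref{intro:flat}.
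\end{theorem}

\begin{proof}
By faithful flatness, $S/R$ is a flat module, and hence so is $Q=(S/R)^{\otimes_R(n+1)}$. By~\eqref{eq:tot}, we have $\Tot^n(S^\bullet)/R\simeq Q[-n]$. This has projective amplitude in $[-n,-1]$, so Theorem~\ref{thm:retraction}(i) applies.

Over a Noetherian ring of Krull dimension $d$, flat modules have projective dimension at most $d$~\cite[II, Cor.~3.2.7]{RG}. This gives case (i). Over a ring of cardinality at most $\aleph_m$, they have projective dimension at most $m+1$~\cite[Thm.~7.10]{GJ}. If $S$ has a presentation of size at most $\aleph_m$, then so does the module $Q$. By Lazard's theorem, $Q$ is then a colimit of finite free modules over a directed set of cardinality at most $\aleph_m$, and such a colimit has projective dimension at most $m+1$~\cite{osofsky}. This gives case (ii). In case (iii), $Q$ is projective.
\end{proof}

\begin{example}
For an fppf map, $R\to\Tot^2(S^\bullet)$ has a retraction, whatever the base ring. For $\bF_p[x]\to\bF_p[x^{1/p^\infty}]$ the cokernel is free, so a retraction exists on $\Tot^1(S^\bullet)$. The completion map of any Noetherian local ring is $\DAlg$-descendable.
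\end{example}

\section{Optimality in characteristic $p$}\label{sec:sharp}

To distinguish multiplicative retractions from linear ones, we use the Artin--Schreier complex. The following form of the Steenrod operation $P^0$ is well known.

\begin{lemma}\label{lem:artin-schreier}
There is a limit-preserving functor $\Escr$ from $\bE_\infty$-$\bF_p$-algebras to spectra whose restriction to discrete rings is $A\mapsto\fib(\wp\colon A\to A)$, where $\wp(a)=a^p-a$.
\end{lemma}

\begin{proof}
Give a spectrum $V$ the trivial action of $C_p$. The composite $V_{hC_p}\to V^{hC_p}\to V$ of the norm and the projection is the tensor product of $V$ with the transfer $\Sigma^\infty_+BC_p\to\bS$. After extension of scalars to $\bF_p$, the transfer is the class $p=0$ in $\Hh^0(BC_p,\bF_p)$. So for $V\in\D(\bF_p)$ the projection extends to a natural map $V^{tC_p}\to V$.

Composing with the Tate-valued Frobenius $A\to A^{tC_p}$ gives a natural endomorphism $\varphi$ of the underlying spectrum of an $\bE_\infty$-$\bF_p$-algebra $A$. For discrete $A$ it is the $p$th power map, by~\cite[Ex.~IV.1.2]{NS}. Put $\Escr(A)=\fib(\varphi-1)$.
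\end{proof}

Fix $d\geq1$ and let $k=\bF_p(t_\alpha:\alpha<\omega_{d-1})$ be a purely transcendental extension. For $1\leq i\leq d$, put $\Lambda_i=\{t_\alpha:\alpha<\omega_{i-1}\}$ and choose a function $f_i\colon\Lambda_i\to\{0,1\}$ both of whose fibers have cardinality $\aleph_{i-1}$. Let $\Lambda=\prod_i\Lambda_i$ and define $f\colon\Lambda\to\bF_p$ by $f(a)=\prod_if_i(a_i)$. An \emph{$i$-line} in $\Lambda$ is a subset obtained by fixing all coordinates except the $i$th. A function is \emph{almost constant} if it is constant outside a finite set.

The next lemma and its proof are due to Aoki~\cite[Thm.~2.8]{aoki}.

\begin{lemma}\label{lem:aoki}
There is no decomposition $f=g_1+\cdots+g_d$ in which $g_i\colon\Lambda\to\bF_p$ is almost constant on every $i$-line.
\end{lemma}

\begin{proof}
Suppose that there is one. There are fewer than $|\Lambda_d|$ many $d$-lines, so the union of the exceptional sets of $g_d$ on them has cardinality less than $|\Lambda_d|$. Choose $a,a'\in\Lambda_d$ outside this union, with $f_d(a)=1$ and $f_d(a')=0$. Set the last coordinate equal to $a$ and to $a'$, and subtract. This removes $g_d$ and leaves a decomposition of the same kind in $d-1$ variables. After $d$ steps we get $1=0$.
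\end{proof}

\begin{lemma}\label{lem:polynomial}
There is no decomposition $f=h^p-h+g_1+\cdots+g_d$ into functions $\Lambda\to k$ such that the restriction of $g_i$ to each $i$-line is given by a polynomial over $k$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the free abelian group on symbols $\gamma_\alpha$, $\alpha<\omega_{d-1}$, ordered by the sign of the nonzero coefficient of largest index. Embed $k$ in the Hahn series field $\bF_p((t^\Gamma))$ by $t_\alpha\mapsto t^{\gamma_\alpha}$, and let $\lambda\colon k\to\bF_p$ be the coefficient of $t^0$. Then $\lambda(1)=1$ and $\lambda(c^p)=\lambda(c)$.

For $c\in k$ and $j\geq1$, the value $\lambda(ct_\alpha^j)$ is the coefficient of $t^{-j\gamma_\alpha}$ in $c$. The elements $-j\gamma_\alpha$ decrease strictly with $\alpha$, and the support of $c$ is well ordered. So this value is zero for all but finitely many $\alpha$. It follows that $\lambda\circ g_i$ is almost constant on every $i$-line. Applying $\lambda$ to the decomposition now contradicts Lemma~\ref{lem:aoki}.
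\end{proof}

\begin{theorem}\label{thm:sharp}
Let $d\geq1$ and $R=k[x_1,\dots,x_d]$, a ring of Krull dimension $d$ and cardinality $\aleph_{d-1}$. There is a faithfully flat $R$-algebra $S$ such that $R\to\Tot^d(S^\bullet)$ has no $\bE_\infty$-retraction.
\end{theorem}

\begin{proof}
Put $R_0=k$ and $S_0=k[y]/(y^p-y-1)$. For $1\leq i\leq d$, put $R_i=k[x_i]$ and
\[
S_i=R_i\bigl[(x_i-a)^{-1}:a\in f_i^{-1}(0)\bigr]\times R_i\bigl[(x_i-a)^{-1}:a\in f_i^{-1}(1)\bigr].
\]
Each $R_i\to S_i$ is faithfully flat. For $i\geq1$ and $a\in\Lambda_i$ we have $S_i/(x_i-a)=k$, and the idempotent $e_i=(1,0)$ maps to $f_i(a)$ in this quotient.

For $U\subseteq\{0,\dots,d\}$, let $S_U$ be the tensor product over $k$ of the $S_i$ with $i\in U$ and the $R_i$ with $i\notin U$. Then $S_\emptyset=R$, and we take $S=S_{\{0,\dots,d\}}$. Sending $S_i$ into the $i$th factor defines a map of cubes $S_U\to S^{\otimes_RU}$. By~\eqref{eq:tot} we obtain an $R$-algebra map
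\[
T=\lim_{U\neq\emptyset}S_U\longrightarrow\Tot^d(S^\bullet).
\]
It is enough to show that $R\to T$ has no $\bE_\infty$-retraction. We construct a functor $\Phi$ from $\bE_\infty$-$R$-algebras to spectra for which $\Phi(R)\to\Phi(T)$ is not injective on $\Hh^{d+1}$.

For $J\subseteq\{1,\dots,d\}$ and $a\in\Lambda_J=\prod_{j\in J}\Lambda_j$, put $R_{J,a}=R/(x_j-a_j:j\in J)$. Let $\Phi(A)$ be the total fiber of the $d$-cube
\[
J\longmapsto\prod_{a\in\Lambda_J}\Escr(A\otimes_RR_{J,a}).
\]
By Lemma~\ref{lem:artin-schreier}, $\Phi$ preserves finite limits. If $A$ is discrete and flat, then $\Phi(A)$ is the total complex of a $(d+1)$-cube of abelian groups, whose last direction is $\wp$. For $A=R$, this complex ends in cohomological degree $d+1$ with the group of functions $\Lambda\to k$. The coboundaries there are exactly the sums in Lemma~\ref{lem:polynomial}. So $f$ defines a nonzero class in $\Hh^{d+1}\Phi(R)$.

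The fiber of $\Phi(R)\to\Phi(T)$ is the total fiber of $U\mapsto\Phi(S_U)$. It is the total complex of a $(2d+2)$-cube $\Kscr$ of abelian groups. The vertices of $\Kscr$ are the rings $\prod_{a\in\Lambda_J}S_U\otimes_RR_{J,a}$, each occurring as the source and as the target of $\wp$. Consider the squares
\[
K_0=\begin{tikzcd}
k\arrow{r}{\wp}\arrow{d}&k\arrow{d}\\
S_0\arrow{r}{\wp}&S_0
\end{tikzcd}
\qquad\text{and}\qquad
K_i=\begin{tikzcd}
\bF_p\arrow{r}\arrow{d}&\bF_p^{\Lambda_i}\arrow[equal]{d}\\
\bF_p\oplus\bF_pe_i\arrow{r}{e_i\mapsto f_i}&\bF_p^{\Lambda_i}
\end{tikzcd}
\quad(1\leq i\leq d).
\]
Match the vertical direction of each $K_i$ with the condition $i\in U$. Match the horizontal direction with the condition $i\in J$ for $i\geq1$, and with $\wp$ for $i=0$. Multiplication then defines a map of cubes
\[
K_0\otimes_{\bF_p}\cdots\otimes_{\bF_p}K_d\longrightarrow\Kscr.
\]
It commutes with $\wp$ because the entries of $K_1,\dots,K_d$ are fixed by Frobenius.

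With suitable signs, $(1,y)$ is a $1$-cocycle in the total complex of $K_0$, and $(f_i,e_i)$ is a $1$-cocycle in that of $K_i$. Their product is a $(d+1)$-cocycle of $\Kscr$ whose component at $U=\emptyset$ is $\pm f$. So the class of $f$ lifts to the fiber of $\Phi(R)\to\Phi(T)$, and it vanishes in $\Hh^{d+1}\Phi(T)$.
\end{proof}

This shows that the bound in Theorem~\ref{intro:flat}(i) is optimal for $d\geq1$, and that the bound in (ii) is optimal for every $m=d-1\geq0$. The map $\bF_p\to\bF_{p^2}$ has no ring retraction, which handles (iii) and the case $d=0$ of (i). This completes the proof of Theorem~\ref{intro:sharp}.

\section{$h$-covers and $v$-covers}\label{sec:covers}

A map of commutative rings $R\to S$ is a $v$-cover if every map from $R$ to a valuation ring $V$ extends to $S$ after replacing $V$ by a valuation ring dominating it. An $h$-cover of a Noetherian ring is a $v$-cover of finite type, and similarly for schemes. See~\cite{rydh} and~\cite[Sec.~2]{BS-witt}.

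\begin{theorem}\label{thm:h}
Every $h$-cover $R\to S$ of Noetherian rings is $\DAlg$-descendable.
\end{theorem}

\begin{proof}
Suppose not. Choose an ideal $\mathfrak a$ which is maximal among those for which $S$ does not cover $A=R/\mathfrak a$. Then $A\neq0$, and $S$ covers every proper quotient of $A$.

We claim that $A$ is a domain. Otherwise there are nonzero ideals $\mathfrak b,\mathfrak c\subseteq A$ with $\mathfrak b\mathfrak c=0$. By Lemma~\ref{lem:covers}(c), $S$ covers
\[
A/(\mathfrak b\cap\mathfrak c)\simeq A/\mathfrak b\times_{A/(\mathfrak b+\mathfrak c)}A/\mathfrak c.
\]
Since $\mathfrak b\cap\mathfrak c$ has square zero, $S$ covers $A$ by Lemma~\ref{lem:covers}(d), a contradiction.

An $h$-cover is refined by an open cover of a proper surjection~\cite[Thm.~3.12]{rydh}. So there is a proper surjection $Y\to\Spec A$ such that $Y\to\Spec R$ lifts to $\Spec S$ locally on $Y$. By generic flatness and the flattening theorem~\cite[I, Thm.~5.2.2]{RG}, there is a nonzero ideal $J\subseteq A$, with blowup $X$, such that the strict transform $Y'\to X$ is flat. It is proper and dominant, hence surjective.

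Let $\Spec B\subseteq X$ be an affine open. A sufficiently fine finite affine open cover of its preimage in $Y'$ gives an fppf map $B\to B'$ and an $R$-algebra map $S\to B'$. By Theorem~\ref{thm:flat} and parts (a) and (d) of Lemma~\ref{lem:covers}, $S$ covers $B$. As $\RG(X,\Oscr_X)$ is a finite limit of such rings, $S$ covers it too.

For large $n$, Serre's theorems applied to the Rees algebra give $J^n\simeq\RG(X,J^n\Oscr_X)$. Thus the square
\[
\begin{tikzcd}
A\arrow{r}\arrow{d}&A/J^n\arrow{d}\\
\RG(X,\Oscr_X)\arrow{r}&\RG(X,\Oscr_X/J^n\Oscr_X)
\end{tikzcd}
\]
is cartesian. Now $S$ covers $A/J^n$ because $J^n\neq0$, and it covers the lower right corner by Lemma~\ref{lem:covers}(b). So it covers $A$, a contradiction.
\end{proof}

\begin{corollary}
If $f\colon Y\to X$ is an $h$-cover of Noetherian schemes, then $\Oscr_X\to\mathrm Rf_*\Oscr_Y$ is $\DAlg$-descendable.
\end{corollary}

\begin{proof}
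Lemma~\ref{lem:covers} holds, with the same proof, for quasicoherent algebras on $X$. Let $j\colon V\to X$ be an affine open. Then $\RG(f^{-1}V,\Oscr_Y)$ maps to the coordinate ring of an affine $h$-cover of $V$, so it is $\DAlg$-descendable over $\Oscr(V)$. By the projection formula, $\mathrm Rf_*\Oscr_Y$ covers $\mathrm Rj_*\Oscr_V$. By Mayer--Vietoris, $\Oscr_X$ is a finite limit of algebras each of which receives a map from some $\mathrm Rj_*\Oscr_V$.
\end{proof}

For algebras which are not of finite type, we first work over a regular base.

\begin{lemma}\label{lem:regular}
Let $R$ be a regular Noetherian ring and $R\to S$ a $v$-cover. There are a cosimplicial coconnective derived commutative $R$-algebra $G^\bullet$ and an $R$-algebra map $S\to G^0$ such that $\Tot(G^\bullet)$ is a discrete faithfully flat $R$-algebra.
\end{lemma}

\begin{proof}
Products of flat $R$-modules are flat. It is therefore enough to construct, for each maximal ideal $\mfrak$, such data with $\Tot(G^\bullet)$ discrete and faithfully flat over $R_\mfrak$, and then to take the product over all $\mfrak$. We use that the cohomology of a sheaf of commutative rings is a coconnective derived commutative ring, and that it satisfies \v{C}ech descent along covers.

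Suppose that $R/\mfrak$ has characteristic $p>0$. Since $R_\mfrak$ is regular, it has a faithfully flat perfectoid algebra $B$~\cite[Thm.~4.7]{BIM}. The $p$-adic formal completions $Y_\bullet$ of the schemes $\Spec\pi_0(B\otimes_RS^\bullet)$ form the \v{C}ech nerve of a cover of $\Spf B$ in the arc topology on $p$-adic formal schemes. Put $G^\bullet=\RG_{\mathrm{arc}}(Y_\bullet,\Oscr)$. Then $\Tot(G^\bullet)\simeq\RG_{\mathrm{arc}}(\Spf B,\Oscr)$, and this is $B$ because $B$ is perfectoid~\cite[Prop.~8.10]{BS-prisms}.

Suppose that $R/\mfrak$ has characteristic $0$. For a finite type $\bQ$-algebra $A$, let $\Gscr(A)=\RG_h(\Spec A,\Oscr_h)$, and extend $\Gscr$ to all commutative $\bQ$-algebras by filtered colimits. The natural map $A\to\Gscr(A)$ is an equivalence for smooth $A$~\cite[Cor.~6.5]{HJ}. By Popescu's theorem~\cite{popescu}, $R_\mfrak$ is a filtered colimit of smooth $\bQ$-algebras, so $\Gscr(R_\mfrak)\simeq R_\mfrak$.

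The finitely generated $R_\mfrak$-subalgebras of $S_\mfrak$ are $h$-covers. Each of them descends to an $h$-cover of a finite type $\bQ$-subalgebra of $R_\mfrak$, by~\cite[Thm.~6.4]{rydh}. Totalizations of coconnective objects commute with filtered colimits, so $\Gscr$ satisfies \v{C}ech descent along $R_\mfrak\to S_\mfrak$. We may therefore take $G^\bullet=\Gscr(\pi_0S^\bullet_\mfrak)$.
\end{proof}

\begin{theorem}\label{thm:v}
Let $R$ be a Noetherian ring which is either local or quasi-excellent of finite Krull dimension. For a map of commutative rings $R\to S$, the following are equivalent:
\begin{enumerate}
\item[{\em (i)}] it is $\DAlg$-descendable;
\item[{\em (ii)}] it is $\bE_\infty$-descendable;
\item[{\em (iii)}] it is descendable;
\item[{\em (iv)}] it is a $v$-cover.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (i) implies (ii), and (ii) implies (iii). Assume (iii). Every finitely generated subalgebra of $S$ is then descendable, and so is an $h$-cover by~\cite[Thm.~11.26]{BS-witt}. An algebra $S'$ is a $v$-cover exactly when, for every valuation ring $V$ over $R$, the torsion-free quotient of $\pi_0(V\otimes_RS')$ has nonzero special fiber. This condition is stable under filtered colimits, so (iv) holds.

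Assume (iv), and suppose first that $R$ is regular of dimension $d$. Take $G^\bullet$ as in Lemma~\ref{lem:regular}, and put $B=\Tot(G^\bullet)$ and $T=\Tot^d(G^\bullet)$. Each $G^n$ receives a map from $S$, so $S$ covers $T$. By Lemma~\ref{lem:covers}(d), it remains to show that $R\to T$ is $\DAlg$-descendable.

Since the $G^n$ are coconnective, $\cofib(B\to T)\in\D(R)_{\leq-d}$. As $R$ has global dimension $d$, tensoring with this cofiber preserves $\D(R)_{\leq0}$. The same holds for the flat module $B/R$, and hence for $T/R$. If $T^\bullet$ is the \v{C}ech complex of $R\to T$, we conclude that
\[
\Tot^{d+2}(T^\bullet)/R\simeq(T/R)^{\otimes_R(d+3)}[-d-2]\in\D(R)_{\leq-d-2}.
\]
Theorem~\ref{thm:retraction}(ii) supplies a retraction. This proves (i) in the regular case.

In general, suppose that $R\to R'$ is a $\DAlg$-descendable map of commutative rings and that (iv) implies (i) over $R'$. Then $R\to R'\to\pi_0(R'\otimes_RS)$ is $\DAlg$-descendable and factors through $S$. So (iv) implies (i) over $R$.

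If $R$ is quasi-excellent of finite dimension, then Gabber's weak local uniformization theorem~\cite[Exp.~VII, Thm.~1.1]{ILO} gives an $h$-cover $R\to R'$ with $R'$ regular. The ring $R'$ has finite dimension, and $R\to R'$ is $\DAlg$-descendable by Theorem~\ref{thm:h}. If $R$ is local, take for $R'$ its completion, which is excellent, and use Theorem~\ref{thm:flat}.
\end{proof}

\section{A Boolean counterexample}\label{sec:boolean}

Recall that an $\bF_p$-algebra is $p$-Boolean if its Frobenius is the identity. Such rings are absolutely flat, and injections between them are faithfully flat.

Let $G=\bZ/p^2$, and let $G_+$ be the $G$-set obtained from $G$ by adding a fixed base point. For a set $\Sigma$, let $A_\Sigma$ be the ring of continuous $\bF_p$-valued functions on the profinite set $(G_+)^\Sigma$. It is the tensor product of copies of $\bF_p^{G_+}$ indexed by $\Sigma$. Evaluation at the base point is an augmentation $A_\Sigma\to\bF_p$. For an $A_\Sigma$-module $F$, put $E_\Sigma(F)=\Hom_{A_\Sigma}(\bF_p,F)$.

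The following lemma is an analogue of vanishing theorems for the cohomology of uncountable locally finite groups with free coefficients; compare Holt~\cite{holt}.

\begin{lemma}\label{lem:depth}
If $|\Sigma|\geq\aleph_n$ and $F$ is a free $A_\Sigma$-module, then $\Hh^iE_\Sigma(F)=0$ for $i\leq n$.
\end{lemma}

\begin{proof}
Suppose that $\Sigma$ is a directed union of subsets $\Sigma'$. Then $F$ is free over each $A_{\Sigma'}$, and $\bF_p$ is the colimit of the modules $A_\Sigma\otimes_{A_{\Sigma'}}\bF_p$. Hence
\begin{equation}\label{eq:limit}
E_\Sigma(F)\simeq\lim_{\Sigma'}E_{\Sigma'}(F).
\end{equation}
So we may assume that $\Sigma$ is the ordinal $\omega_n$. We use induction on $n$. A nonzero element of $F$ involves only finitely many tensor factors, so it is not killed by the augmentation ideal of any other factor. This proves the case $n=0$.

Let $n\geq1$. All ordinals below are at least $\omega_{n-1}$. By induction and~\eqref{eq:limit}, for every limit ordinal $\delta$ with $\omega_{n-1}<\delta\leq\omega_n$ and every free $A_\delta$-module $F'$, we have $\Hh^iE_\delta(F')=0$ for $i<n$ and
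\begin{equation}\label{eq:bottom}
\Hh^nE_\delta(F')\subseteq\prod_{\alpha<\delta}\Hh^nE_\alpha(F').
\end{equation}
Write $F=A_{\omega_n}\otimes_{\bF_p}V$ and $F_\beta=A_\beta\otimes_{\bF_p}V$. Let $x\in\Hh^nE_{\omega_n}(F)$, with restrictions $x_\alpha\in\Hh^nE_\alpha(F)$ for $\alpha<\omega_n$. The $A_\alpha$-module $\bF_p$ has a resolution by free modules of rank less than $\aleph_n$. So $x_\alpha$ is represented by a cocycle with values in $F_{\beta(\alpha)}$, for some $\beta(\alpha)<\omega_n$. Since $\omega_n$ is regular and uncountable, there are arbitrarily large limit ordinals $\delta$ with $\omega_{n-1}<\delta<\omega_n$ such that $\beta(\alpha)<\delta$ for all $\alpha<\delta$.

Fix such a $\delta$. For $\alpha<\delta$, the class $x_\alpha$ vanishes in $\Hh^nE_\alpha(F/F_\delta)$. The module $F/F_\delta$ is free over $A_\delta$, so by~\eqref{eq:bottom} the class $x_\delta$ vanishes in $\Hh^nE_\delta(F/F_\delta)$. Thus $x_\delta$ is the image of some $z\in\Hh^nE_\delta(F_\delta)$.

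Choose a nonzero element $b$ of the augmentation ideal of the tensor factor indexed by $\delta$. Then $bx=0$, and so $bx_\delta=0$. But the composite $F_\delta\to F\xrightarrow{b}F$ is a split injection of $A_\delta$-modules. Hence $z=0$ and $x_\delta=0$. As $\delta$ can be taken arbitrarily large, $x=0$ by~\eqref{eq:bottom}.
\end{proof}

\begin{lemma}\label{lem:fixed}
Let $X$ be a simply connected finite $G$-CW complex. If there is a $G$-equivariant map of $\bE_\infty$-$\bF_p$-algebras from the cochain algebra $\bF_p^X$ to $\bF_p$, then $X^G$ is nonempty.
\end{lemma}

\begin{proof}
By Mandell's theorem~\cite{mandell}, the anima of $\bE_\infty$-$\overline\bF_p$-algebra maps $\overline\bF_p^X\to\overline\bF_p$ is naturally equivalent to the $p$-completion $X_p^\wedge$. Extending scalars, we obtain a point of $(X_p^\wedge)^{hG}$. The generalized Sullivan conjecture, proved in~\cite{carlsson,lannes}, states that $(X^G)_p^\wedge\to(X_p^\wedge)^{hG}$ is an equivalence for a finite $p$-group $G$ and a finite $G$-CW complex $X$.
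\end{proof}

\begin{theorem}\label{thm:boolean}
Let $A=A_\Sigma$ with $|\Sigma|=\aleph_\omega$, and let $H=pG$. The inclusion of rings of invariants
\[
R=A^G\longrightarrow S=A^H
\]
is a faithfully flat map of $p$-Boolean rings of cardinality $\aleph_\omega$. It is descendable, and it is not $\bE_\infty$-descendable.
\end{theorem}

\begin{proof}
Only the last sentence needs proof. Let $e\in R$ range over the characteristic functions of the $G$-stable clopen subsets of $(G_+)^\Sigma$ which miss the base point. The augmentation ideal of $A$ is the directed union $J=\bigcup_eeA$. The action of $G$ on each of these subsets is free, and so has a clopen fundamental domain. Therefore $eA\cong eR\otimes_{\bF_p}\bF_p^G$ as $R$-algebras with $G$-action. In particular, $V\mapsto(J\otimes_{\bF_p}V)^G$ is an exact functor from $\bF_p[G]$-modules to $R$-modules.

Let $\sigma$ generate $G$, and consider the exact sequence
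\[
0\to\bF_p\to\bF_p^{G/H}\xrightarrow{\sigma-1}\bF_p^{G/H}\to\bF_p\to0.
\]
Its class in $\Hh^2(G,\bF_p)$ is inflated from $\Hh^2(G/H,\bF_p)$. The latter group is generated by the class of the extension $G\to G/H$, so inflation is zero on it. Applying our exact functor, we obtain an exact sequence
\[
0\to J^G\to J^H\to J^H\to J^G\to0
\]
with trivial Yoneda class. So $J^G$ is a retract in $\D(R)$ of the cofiber of $J^H\to J^H$. Both $J^H$ and $R/J^G=\bF_p$ are $S$-modules. Hence $R$ lies in the thick tensor ideal generated by $S$, which means that $R\to S$ is descendable~\cite[Prop.~3.20]{mathew-galois}.

Now suppose that there is an $\bE_\infty$-retraction $r\colon\Tot^n(S^\bullet)\to R$. We may assume that $n\geq2$. Let $X$ be the join of $n+1$ copies of $G/H$. It is a simply connected finite $G$-CW complex without fixed points. The formula $a\otimes s\mapsto(gH\mapsto a\cdot g(s))$ defines an isomorphism
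\[
eA\otimes_RS\cong eA\otimes_{\bF_p}\bF_p^{G/H}.
\]
It is natural in $e$, and it is equivariant when $G$ acts through $eA$ on the left and diagonally on the right. Since $X$ is the homotopy colimit of the sets $(G/H)^U$ over nonempty $U\subseteq\{0,\dots,n\}$, formula~\eqref{eq:tot} gives $G$-equivariant maps of $\bE_\infty$-$\bF_p$-algebras
\[
\bF_p^X\to eA\otimes_{\bF_p}\bF_p^X\simeq eA\otimes_R\Tot^n(S^\bullet)\xrightarrow{1\otimes r}eA,
\]
natural in $e$. They define an equivariant map $\bF_p^X\to\lim_eeA$.

As an $A$-module, $\lim_eeA\simeq\Hom_A(J,A)$. So the fiber of $A\to\lim_eeA$ is $E_\Sigma(A)$, which vanishes by Lemma~\ref{lem:depth}. We obtain equivariant maps $\bF_p^X\to A\to\bF_p$, contradicting Lemma~\ref{lem:fixed}.
\end{proof}

\small
\begin{thebibliography}{99}

\bibitem{AS} B.~Antieau and G.~Stefanich, \emph{Report on $\bE_\infty$-descendability}, arXiv:2508.13089.

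\bibitem{aoki} K.~Aoki, \emph{On cohomology of locally profinite sets}, arXiv:2411.05995.

\bibitem{BGMN} C.~Barwick, S.~Glasman, A.~Mathew, and T.~Nikolaus, \emph{$K$-theory and polynomial functors}, arXiv:2102.00936.

\bibitem{BIM} B.~Bhatt, S.~B.~Iyengar, and L.~Ma, \emph{Regular rings and perfect(oid) algebras}, Comm. Algebra \textbf{47} (2019).

\bibitem{BS-witt} B.~Bhatt and P.~Scholze, \emph{Projectivity of the Witt vector affine Grassmannian}, Invent. Math. \textbf{209} (2017).

\bibitem{BS-prisms} B.~Bhatt and P.~Scholze, \emph{Prisms and prismatic cohomology}, Ann. of Math. \textbf{196} (2022).

\bibitem{BM} L.~Brantner and A.~Mathew, \emph{Deformation theory and partition Lie algebras}, arXiv:1904.07352.

\bibitem{carlsson} G.~Carlsson, \emph{Equivariant stable homotopy and Sullivan's conjecture}, Invent. Math. \textbf{103} (1991).

\bibitem{SGA3} M.~Demazure and A.~Grothendieck, \emph{Sch\'emas en groupes I (SGA 3)}, Lecture Notes in Math. 151, Springer, 1970.

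\bibitem{GJ} L.~Gruson and C.~U.~Jensen, \emph{Dimensions cohomologiques reli\'ees aux foncteurs $\varprojlim^{(i)}$}, in Lecture Notes in Math. 867, Springer, 1981.

\bibitem{HS} S.~Halperin and J.~Stasheff, \emph{Obstructions to homotopy equivalences}, Adv. Math. \textbf{32} (1979).

\bibitem{holt} D.~F.~Holt, \emph{Uncountable locally finite groups have one end}, Bull. London Math. Soc. \textbf{13} (1981).

\bibitem{HJ} A.~Huber and C.~J\"order, \emph{Differential forms in the h-topology}, Algebr. Geom. \textbf{1} (2014).

\bibitem{ILO} L.~Illusie, Y.~Laszlo, and F.~Orgogozo (eds.), \emph{Travaux de Gabber sur l'uniformisation locale et la cohomologie \'etale des sch\'emas quasi-excellents}, Ast\'erisque \textbf{363--364} (2014).

\bibitem{lannes} J.~Lannes, \emph{Sur les espaces fonctionnels dont la source est le classifiant d'un $p$-groupe ab\'elien \'el\'ementaire}, Publ. Math. IH\'ES \textbf{75} (1992).

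\bibitem{mandell} M.~A.~Mandell, \emph{$E_\infty$ algebras and $p$-adic homotopy theory}, Topology \textbf{40} (2001).

\bibitem{mathew-galois} A.~Mathew, \emph{The Galois group of a stable homotopy theory}, Adv. Math. \textbf{291} (2016).

\bibitem{mathew-examples} A.~Mathew, \emph{Examples of descent up to nilpotence}, arXiv:1701.01528.

\bibitem{MNN} A.~Mathew, N.~Naumann, and J.~Noel, \emph{Nilpotence and descent in equivariant stable homotopy theory}, Adv. Math. \textbf{305} (2017).

\bibitem{NS} T.~Nikolaus and P.~Scholze, \emph{On topological cyclic homology}, Acta Math. \textbf{221} (2018).

\bibitem{osofsky} B.~L.~Osofsky, \emph{Upper bounds on homological dimensions}, Nagoya Math. J. \textbf{32} (1968).

\bibitem{popescu} D.~Popescu, \emph{General N\'eron desingularization and approximation}, Nagoya Math. J. \textbf{104} (1986).

\bibitem{raksit} A.~Raksit, \emph{Hochschild homology and the derived de Rham complex revisited}, arXiv:2007.02576.

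\bibitem{RG} M.~Raynaud and L.~Gruson, \emph{Crit\`eres de platitude et de projectivit\'e}, Invent. Math. \textbf{13} (1971).

\bibitem{rydh} D.~Rydh, \emph{Submersions and effective descent of \'etale morphisms}, Bull. Soc. Math. France \textbf{138} (2010).

\bibitem{toen} B.~To\"en, \emph{Champs affines}, Selecta Math. \textbf{12} (2006).

\bibitem{zelich} I.~Zelich, \emph{The miracle of flatness in algebraic geometry}, arXiv:2607.17406.

\end{thebibliography}
\end{document}
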